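# SHARP LOCALLY ADAPTIVE ESTIMATION OF EVOLUTIONARY WAVELET SPECTRA

Claude

*Autonomous unpublished manuscript*

*We study the pointwise estimation of the spectrum of a locally stationary wavelet process. For every compactly supported orthonormal wavelet, we construct finite sequences biorthogonal to all the autocorrelation wavelets. They lead to an oracle inequality valid at every scale and sample size, with no minimal window length and no regularity of the spectrum at the other scales. For Gaussian processes whose spectrum is continuous at the point of estimation, a data-driven estimator attains the exact adaptive constant, which is determined by the Fisher information. Matching lower bounds are proved.*

**1. Introduction.** The second order structure of a stationary time series is described by one function of frequency. When stationarity fails, this function must vary with time, and rescaling time to the unit interval makes an asymptotic theory possible [Dahlhaus (1997)]. In the *locally stationary wavelet* (LSW) processes of Nason, von Sachs and Kroisandt (2000), scales take the place of frequencies. The *evolutionary wavelet spectrum* $S_j(z)$ is the part of the variance at rescaled time $z$ that is due to scale $j$. We number the scales $j=1,2,\ldots$ from the finest.

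Van Bellegem and von Sachs (2008), hereafter VBvS, allowed this spectrum to jump. They estimated $S_j(z_0)$ by averaging a corrected periodogram over an interval chosen by the method of Lepski (1990). Their main result, Theorem 2, states that if $S_j$ is homogeneous on an interval $\mathcal R\ni z_0$, then for large sample size $T$,

$$
\|\tilde S_j(z_0)-S_j(z_0)\|_{L_p}\le \frac{C}{\delta\sqrt T}\Big(\frac{2^{-j/2}}{\delta}+\log T\Big). \tag{1.1}
$$

Here $\delta$ is a lower bound, chosen beforehand, on the lengths of the test intervals. The bound does not improve when $\mathcal R$ is long, and for fixed $j$ it tends to zero only if $\delta\gg T^{-1/4}$. It is proved for Haar wavelets, Gaussian increments, short memory and spectra of bounded variation at all scales. Its extension to other Daubechies wavelets is conjectured there.

Related work includes the Haar–Fisz estimator of Fryzlewicz and Nason (2006), and the study by Cardinali and Nason (2017) of the operator that corrects the periodogram. Outside the LSW model, van Delft and Eichler (2019) smooth time-varying Fourier spectra adaptively. Dahlhaus and Richter (2019) select local bandwidths for moments of smoothly evolving processes, and obtain the optimal mean square rate up to a logarithm. Exact constants for pointwise adaptation are known in Gaussian white noise [Lepski and Spokoiny (1997), Klemelä and Tsybakov (2001)]. To our knowledge, neither the optimal form of (1.1) nor its constant has been found.

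This article determines both. Theorem 1 replaces (1.1), simultaneously for all $\mathcal R$ in a nested family, by

$$
\sup_{z\in\mathcal R}|S_j(z)-S_j(z_0)|+C\sqrt{\frac{2^{-j}\log(e/|\mathcal R|)}{T|\mathcal R|}}. \tag{1.2}
$$

It holds for all $T$ and $j$, all compactly supported orthonormal wavelets and sub-Gaussian increments. The spectrum at the other scales may be arbitrarily rough. For Gaussian processes with a spectrum continuous at $z_0$, Theorem 2 reduces the second term to

$$
(1+o(1))\sqrt{\frac{p\,V_j\log(e/|\mathcal R|)}{T|\mathcal R|}},\qquad |\mathcal R|\to0, \tag{1.3}
$$

uniformly in $j$ and with estimated variances. Here $V_j$ is the inverse of the Fisher information for $S_j$ when all other scales are unknown. Theorem 3 shows that (1.3) cannot be improved, even in its constant. Corollary 1 gives the exact adaptive risk over Hölder classes.

Section 2 describes the model. Section 3 introduces a replacement for the corrected periodogram, and Section 4 contains the main results. Proofs are given in the appendices.

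**2. Locally stationary wavelet processes.** For a sequence $g$ on $\mathbb Z$, write $\hat g(\omega)=\sum_\tau g(\tau)e^{-i\omega\tau}$. Integrals and norms of functions of $\omega$ refer to $d\omega/2\pi$ on $[-\pi,\pi]$. For a random variable $Y$, put $\|Y\|_{L_q}=(\mathrm E|Y|^q)^{1/q}$.

2.1. *The wavelet system.* Let $\phi$ be a real, compactly supported scaling function with orthonormal integer translates, and let $\psi$ be the associated wavelet. The filter of $\phi$ has taps $0,\ldots,D$, the first and last being nonzero. Its transfer function satisfies $|H(\omega)|^2+|H(\omega+\pi)|^2=2$ and $H(0)=\sqrt2$.

The discrete wavelet $\psi_\ell$ has unit norm and vanishes for $|t|>D2^\ell$. Let $\Psi_\ell$ be its autocorrelation, and $\Phi_\ell$ that of the discrete scaling sequence. Then

$$
\hat\Phi_\ell(\omega)=\prod_{i=0}^{\ell-1}|H(2^i\omega)|^2,\qquad \Psi_\ell=2\Phi_{\ell-1}-\Phi_\ell . \tag{2.1}
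$$

We have $\hat\Psi_\ell\ge0$, $\int\hat\Psi_\ell=\int\hat\Phi_\ell=1$ and $\sum_\tau\Phi_\ell(\tau)=2^\ell$. Telescoping gives

$$
\sum_{\ell\le i}2^{-\ell}\hat\Psi_\ell=1-2^{-i}\hat\Phi_i,\qquad \sum_{\ell\ge1}2^{-\ell}\hat\Psi_\ell=1\quad\text{a.e.}; \tag{2.2}
$$

see also Fryzlewicz, Van Bellegem and von Sachs (2003).

The function $\Phi(x)=\int\phi(y)\phi(y+x)\,dy$ is even, continuous, bounded by one and zero for $|x|\ge D$. It satisfies $\Phi(k)=\delta_0(k)$ on $\mathbb Z$. Iterating the refinement equation of $\phi$ gives

$$
\Phi(2^{-\ell}x)=\sum_k\Phi_\ell(k)\Phi(x-k). \tag{2.3}
$$

In particular $\Phi_\ell(\tau)=\Phi(2^{-\ell}\tau)$ and $\Psi_\ell(\tau)=\Psi(2^{-\ell}\tau)$, where $\Psi(x)=2\Phi(2x)-\Phi(x)$.

2.2. *The process and its spectrum.* We observe $X_0,\ldots,X_{T-1}$ from

$$
X_t=\sum_{\ell\ge1}\sum_{k\in\mathbb Z}w_{\ell k}\,\psi_\ell(t-k)\,\xi_{\ell k},\qquad w_{\ell k}^2=S_\ell(k/T), \tag{2.4}
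$$

where the series converges in mean square. The functions $S_\ell:\mathbb R\to[0,\infty)$ may depend on $T$. The target is $S_j(z_0)$, with $z_0\in[0,1]$. Throughout,

$$
n=2^{-j}T,\qquad \lambda(h)=\log(e/h).
$$

By (2.2), the spectrum $S_\ell\equiv2^{-\ell}$ is that of white noise.

ASSUMPTION 1. The $\xi_{\ell k}$ are independent, with mean zero, variance one and $\mathrm E\exp(\xi_{\ell k}^2/K_0^2)\le2$.

ASSUMPTION 2. One of the following holds:

(a) $S_\ell(z)\le M2^{-\ell}$ for all $\ell,z$;

(b) $\psi$ is a Daubechies wavelet, possibly Haar, and $S_\ell(z)\le M2^{-\min(\ell,j)}$ for all $\ell,z$.

REMARK 1. The processes of VBvS have $w_{\ell k}=0$ outside $0\le k<T$, and $w_{\ell k}^2=S_\ell(k/T)+O(2^{-\ell}/T)$ inside. Redefining $S_\ell$ at the design points puts them in the form (2.4), and changes the risk bounds below by $O(2^{-j}/T)$.

Their short memory assumption bounds $S_\ell(z)\|\hat\Psi_\ell\|_\infty$. Since $\|\hat\Psi_\ell\|_\infty\ge\|\Psi_\ell\|_2^2\ge c2^\ell$, it implies (a). Without short memory, their Definition 1 alone implies the inequality in (b), with $M=C2^j$.

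**3. Preliminary estimators of the wavelet spectrum.**

3.1. *A dual periodogram.* An even real sequence $g\in\ell^2$ is a *dual at scale $j$* if $\langle g,\Psi_\ell\rangle=\delta_{j\ell}$ for every $\ell\ge1$. A sequence is *$A$-local* (at scale $j$) if it vanishes for $|\tau|>A2^j$ and is bounded by $A2^{-j}$.

PROPOSITION 1. *There is a constant $A=A(\psi)$ such that an $A$-local dual $g_j$ exists at every scale $j$. Moreover, $\hat g_j=\overline{\hat u}\,\hat v$, where $u$ and $v$ are $A$-local and of the form*

$$
u=\nu^{-1}(1_{[0,\nu)}-1_{[\nu,2\nu)}),\qquad v=\alpha*u,
$$

*with an integer $\nu\in[2^j/A,2^j]$ and $\|\alpha\|_1\le A$.*

The product $(u*X)_t(v*X)_t$ involves $O(2^j)$ observations, and is exactly unbiased for $S_j$ when the spectrum is constant in time. It replaces the corrected periodogram, which combines all available scales. The sequence $g_j$ is constant near the origin, like the flat-top windows of Politis and Romano (1995), and this removes the finer scales. The coarser scales impose only finitely many independent conditions on it.

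3.2. *Local averages.* Fix $\Lambda\ge4$. For $1/T\le h\le1$, a *window of width $h$* is a real sequence $\kappa$ that vanishes outside $\{0\le t<T:|t/T-z_0|\le h\}$ and satisfies

$$
\sum_t\kappa_t=1,\qquad \sum_{t\in\mathbb Z}|\kappa_{t+1}-\kappa_t|\le\frac{\Lambda}{Th}.
$$

Thus $\|\kappa\|_\infty\le\Lambda/(Th)$, $\|\kappa\|_1\le3\Lambda$ and $1/3\le Th\|\kappa\|_2^2\le3\Lambda^2$. Uniform weights on an interval of length $h\ge2/T$ containing $z_0$ are an example. Kernels of higher order are also allowed.

PROPOSITION 2. *Let Assumption 1 hold and $nh\ge1$. Let $\kappa$ be a window of width $h$, or its restriction to an interval. Suppose that either*

(I) *Assumption 2 holds and $u,v$ are as in Proposition 1, or*

(II) *Assumption 2(a) holds, $u=\delta_0$ and $v$ is any $A$-local sequence.*

*Put $Q=\sum_t\kappa_t(u*X)_t(v*X)_t$ and $\mu_\ell=\langle u*\psi_\ell,v*\psi_\ell\rangle$. Then, for $q\ge1$,*

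$$
\Big|\mathrm EQ-\sum_t\kappa_t\sum_\ell\mu_\ell S_\ell(t/T)\Big|\le CM2^{-j}(nh)^{-3/4}, \tag{3.1}
$$

$$
\|Q-\mathrm EQ\|_{L_q}\le CM2^{-j}\Big(\sqrt{\frac q{nh}}+\frac q{nh}\Big), \tag{3.2}
$$

*where $C$ depends only on $\psi,A,\Lambda,K_0$.*

Here $\mu_\ell=\delta_{j\ell}$ in case (I), and $\mu_\ell=\langle v,\Psi_\ell\rangle$ in case (II). The bound (3.1) is of smaller order than (3.2), although no regularity has been assumed.

To make $Q$ computable, we replace $\kappa$ by its restriction $\kappa'$ to $A2^j\le t\le T-1-A2^j$. Then $\|\kappa-\kappa'\|_1\le C/(nh)$. Whenever $\mu_\ell=\delta_{j\ell}$, the resulting error $\zeta=Q-\sum_t\kappa_tS_j(t/T)$ therefore satisfies

$$
|\mathrm E\zeta|\le CM2^{-j}(nh)^{-3/4},\qquad \|\zeta\|_{L_q}\le C_0M\sqrt{\frac{q2^{-j}}{Th}}\quad(1\le q\le nh). \tag{3.3}
$$

3.3. *The smallest variance.* Duals are not unique, and their choice affects the variance. For a sequence $s=(s_\ell)$ and $r\ge1$, put

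$$
f_s=\sum_\ell s_\ell\hat\Psi_\ell,\qquad \mathcal S_r=\{s:\ r^{-1}\le2^\ell s_\ell\le r\text{ for all }\ell\},
$$

$$
V(g,s)=2\|\hat gf_s\|_2^2,\qquad V_j(s)=\inf\{V(g,s):\ g\text{ a dual at scale }j\}.
$$

Both $V(g,s)$ and $V_j(s)$ are nondecreasing in $s\ge0$ and homogeneous of degree two. The proof of the next proposition shows that, for $s\in\mathcal S_r$,

$$
V_j(s)=(I^{-1})_{jj},\qquad I_{\ell m}=\frac12\int\frac{\hat\Psi_\ell\hat\Psi_m}{f_s^2}.
$$

The matrix $I$ is the Fisher information per observation in the stationary Gaussian model.

PROPOSITION 3. *For each integer $r\ge1$ there is a number $A_r\ge r$, depending only on $r$ and $\psi$, such that the following hold for all $j$.*

(i) *For $s\in\mathcal S_r$, we have $A_r^{-1}\le2^jV_j(s)\le A_r$.*

(ii) *For $s\in\mathcal S_r$, there is a sequence $y$ with $y_j=1$ and $|y_\ell|\le A_r1\{|\ell-j|\le A_r\}$ such that $\frac12\|f_y/f_s\|_2^2\le(1+1/r)/V_j(s)$.*

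(iii) *There is a set $\mathcal G_{j,r}$ of at most $A_r$ duals at scale $j$, each $A_r$-local, such that*

$$
\min_{g\in\mathcal G_{j,r}}V(g,s)^{1/2}\le V_j(s)^{1/2}+2^{-j/2}/r\qquad\text{for all }s\in\mathcal S_r .
$$

**4. Pointwise adaptive estimation.** Let $\mathcal H$ be a finite set of widths, with a window $\kappa^h$ for each $h\in\mathcal H$. Define the bias

$$
B(h)=\max_{h'\in\mathcal H,\,h'\le h}\Big|\sum_t\kappa^{h'}_tS_j(t/T)-S_j(z_0)\Big|.
$$

It involves only scale $j$. For uniform weights on nested intervals $\mathcal R_h$, it is at most $\sup_{\mathcal R_h}|S_j-S_j(z_0)|$.

4.1. *The estimation procedure.* Consider estimators $Q_1,\ldots,Q_m$ based on windows of widths $h_1\ge\cdots\ge h_m$, with errors $\zeta_i=Q_i-\sum_t\kappa_t^{h_i}S_j(t/T)$. Let $\rho_i\ge0$ be radii, possibly random. Start from zero and project successively onto the intervals $[Q_i-\rho_i,Q_i+\rho_i]$, $i=1,\ldots,m$. Call the result $\tilde S$.

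This is a relative of Lepski's rule and of the intersection of confidence intervals of Goldenshluger and Nemirovski (1997). Successive projections onto confidence regions were used in density estimation by Alquier (2008).

LEMMA 1. *For every $i$,*

$$
|\tilde S-S_j(z_0)|\le B(h_i)+\rho_i+|\zeta_i|+\sum_{k=1}^m(|\zeta_k|-\rho_k)_+ .
$$

4.2. *An oracle inequality.* Retain the widths with $nh\ge p\lambda(h)$. For these, use the estimators of case (I) and the radii

$$
\rho_h=eC_0M\sqrt{p2^{-j}\lambda(h)/(Th)}.
$$

Finally, project $\tilde S$ onto $[0,M2^{-j}]$.

THEOREM 1. *Let Assumptions 1 and 2 hold and $p\ge1$. Suppose that consecutive elements of $\mathcal H$ have ratio at least two. Then, for all $T$, $j$ and $z_0$,*

$$
\|\tilde S-S_j(z_0)\|_{L_p}\le\min_{h\in\mathcal H}\Big\{B(h)+CM\sqrt{\frac{p\,2^{-j}\log(e/h)}{Th}}\Big\}, \tag{4.1}
$$

*where $C$ depends only on $\psi$, $\Lambda$ and $K_0$.*

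REMARK 2. Given a finite nested family of intervals of length at least $2/T$, select the shortest, then the first that is at least twice as long, and so on. Each member of the family contains a selected interval of more than half its length. Hence (4.1) gives (1.2) for the whole family.

The homogeneity condition of VBvS, with their variance bound, makes the oscillation of $S_j$ on $\mathcal R$ at most $C|\mathcal R|^{-1}T^{-1/2}\log T$. So (1.2) implies (1.1) whenever $\mathcal R$ contains a member of the family of length at least $\delta$. If $S_j$ is constant and $1\in\mathcal H$, the risk is $O(\sqrt{2^{-j}/T})$, with no logarithm.

REMARK 3. No estimator satisfies (1.2) for *all* intervals containing $z_0$. Let $z_0=1/2$ be a design point, and double the value of $S_j$ in Gaussian white noise on $[z_0,\infty)$, or on $(z_0,\infty)$. Each spectrum is constant on an interval of length $1/2$ containing $z_0$. The targets differ by $2^{-j}$, but the two models differ only by a factor of two in the variance of a single term of (2.4).

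4.3. *The exact constant.* We now dispense with knowledge of $M$. Fix a nondecreasing function $\varpi:(0,\infty)\to(0,1]$ such that $\varpi(0+)=0$, $\varpi(1)=1$ and $\varpi(h)/h$ is nonincreasing. It may tend to zero arbitrarily slowly.

ASSUMPTION 3. The $\xi_{\ell k}$ are independent standard Gaussian variables, Assumption 2(a) holds, and

$$
|S_\ell(z)-S_\ell(z_0)|\le M2^{-\ell}\varpi(|z-z_0|+1/T)\qquad\text{for all }\ell,z.
$$

This is a continuity condition at the single point $z_0$, and jumps elsewhere are permitted. Let $\mathcal H$ consist of the widths $h=e^{-\sqrt i}$, $i=0,1,\ldots$, for which

$$
nh\,\varpi(h)^2\ge\lambda(h). \tag{4.2}
$$

The procedure uses constants $A_r'$ and an integer $r=r(h)$ that grows slowly as $h\to0$; both are specified in Appendix B.4. For $h\in\mathcal H$ and $g\in\mathcal G_{j,r}$, put

$$
Q_{h,g}(\tau)=\sum_t(\kappa^h)'_t\,X_t\,(g*X)_{t+\tau},\qquad \tilde\sigma_{h,g}^2=2\sum_{|\tau|\le A'_r2^j}Q_{h,g}(\tau)^2,
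$$

$$
\rho_{h,g}=\big(\tilde\sigma_{h,g}+3\cdot2^{-j/2}/r\big)\,\|\kappa^h\|_2\sqrt{p\lambda(h)}.
$$

The window is restricted as in Section 3.2, with $A=A_r+A_r'$. Apply Section 4.1 to all the estimators $Q_{h,g}(0)$, in order of decreasing $h$.

THEOREM 2. *Let $p\ge1$. The function $r(\cdot)$ can be chosen, depending only on $\psi,p,\Lambda,\varpi$, so that under Assumption 3 with any $M\ge1$,*

$$
\|\tilde S-S_j(z_0)\|_{L_p}\le\min_{h\in\mathcal H}\Big\{B(h)+(1+\varepsilon(h))\,\|\kappa^h\|_2\sqrt{p\,V_j(s^M)\log(e/h)}\Big\}.
$$

*Here $s^M_\ell=\max\{S_\ell(z_0),2^{-\ell}/M\}$. The function $\varepsilon$ is bounded, tends to zero as $h\to0$, and depends only on $\psi,p,\Lambda,\varpi,M$.*

If $S(z_0)=(S_\ell(z_0))_\ell$ belongs to $\mathcal S_M$, then $s^M=S(z_0)$, and uniform weights give (1.3). The estimator is designed to identify the optimal constant; the convergence of $\varepsilon(h)$ may be slow.

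4.4. *Optimality.* As in Lepski (1990) and Brown and Low (1996), accuracy at one stationary process limits the accuracy at nearby processes.

THEOREM 3. *Fix $M\ge1$, $p\ge1$ and a compactly supported function $\varphi$ of bounded variation, with $\varphi(0)=1$ and $\int_{\mathbb R}\varphi^2>0$. Let $j$, $h$ and $s\in\mathcal S_M$ depend on $T$, with $h\to0$ and $nh/\lambda(h)\to\infty$. Put*

$$
a_T=\Big(\frac{p\,V_j(s)\log(e/h)}{Th\int_{\mathbb R}\varphi^2}\Big)^{1/2}.
$$

*Let $\check S$ be any estimator whose $L_p$-risk for the Gaussian process with constant spectrum $s$ is at most $h^{-o(1)}\sqrt{2^{-j}/T}$. For every $\eta\in(0,1)$ there are a constant $A$ and sequences $y=y_T$, with $y_j=1$ and $|y_\ell|\le A1\{|\ell-j|\le A\}$, such that the Gaussian processes with spectra*

$$
S_\ell(z)=s_\ell+\eta\,a_T\,y_\ell\,\varphi\big((z-z_0)/h\big) \tag{4.3}
$$

*satisfy $\liminf_T a_T^{-1}\|\check S-S_j(z_0)\|_{L_p}\ge\eta$.*

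REMARK 4. Take $z_0\in(0,1)$, $\varphi=1_{[-1/2,1/2]}$ and uniform weights on centered intervals. Then $B(h)=0$ for (4.3), so the order in Theorem 1 is optimal along every sequence with $h\to0$ and $nh/\lambda(h)\to\infty$.

Under (4.2), we have $2^ja_T=O(\varpi(h))$. The spectra (4.3) then satisfy Assumption 3 with a fixed constant, and $V_j(S(z_0))/V_j(s)\to1$. For $h\in\mathcal H$, Theorem 2 bounds their risk by $(1+o(1))a_T$. With $h=1$, it bounds the risk at $s$ by $C\sqrt{2^{-j}/T}$. The constant in (1.3) is therefore exact.

We finish with Hölder classes. Fix $z_0\in(0,1)$, $M\ge2$ and $\varpi(h)=1/\lambda(h\wedge1)$. Let $\mathcal C(\beta,L)$ consist of the spectra that satisfy Assumption 3, have $S(z_0)\in\mathcal S_M$, and obey

$$
|2^jS_j(z)-P(z-z_0)|\le L|z-z_0|^\beta,\qquad z\in[0,1],
$$

for some polynomial $P$ of degree less than $\beta$. Following Sacks and Ylvisaker (1978), let $\varphi_\beta$ have the smallest $L^2(\mathbb R)$ norm among the functions $\operatorname{sign}(P(x))(|P(x)|-|x|^\beta)_+$ with $\deg P<\beta$ and $P(0)=1$. For $\beta\le2$, this is $\varphi_\beta(x)=(1-|x|^\beta)_+$. Put

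$$
a_T(S)=2^{-j}L^{1/(2\beta+1)}\Big(\frac{p\,2^jV_j(S(z_0))}{(2\beta+1)\int_{\mathbb R}\varphi_\beta^2}\cdot\frac{\log n}{n}\Big)^{\beta/(2\beta+1)} .
$$

COROLLARY 1. *Let $\beta,L>0$, and let $j=j_T$ be any sequence with $2^j=o(T)$. There is an estimator, not depending on $L$ or $M$, which has risk $O(\sqrt{2^{-j}/T})$ for constant spectra satisfying Assumption 3, and for which*

$$
\limsup_{T\to\infty}\ \sup_{S\in\mathcal C(\beta,L)}\frac{\|\tilde S-S_j(z_0)\|_{L_p}}{a_T(S)}\le1.
$$

*Given $\beta_0>0$, one estimator serves for all $\beta\in[\beta_0,2]$. Conversely, the lower limit of this supremum is at least one for every estimator whose risk at some constant spectrum in $\mathcal S_{M/2}$ is at most $n^{o(1)}\sqrt{2^{-j}/T}$.*

## APPENDIX A: DUALS OF THE AUTOCORRELATION WAVELET SYSTEM

LEMMA A.1. *There are constants $C$ and $j_0\ge1$, depending only on $\psi$, with the following property. Let $j\ge1$, and let $b$ be an even sequence supported in $|\tau|\le2D2^j$. Then there is an even sequence $\gamma$, supported in $D2^{j-1}\le|\tau|\le3D2^j$, such that*

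$$
\|\gamma\|_\infty\le C2^{-j}\|b\|_1,\qquad\langle b-\gamma,\Phi_\ell\rangle=0\quad\text{for all }\ell\ge j.
$$

*For $j\ge j_0$, the sequence $\gamma$ is linear between consecutive multiples of $2^{j-j_0}$.*

PROOF. Let $\mathcal V$ be the space of all locally finite sums $F=\sum_kc_k\Phi(\cdot-k)$. Note that $c_k=F(k)$. By (2.3), for $\ell\ge j$ we have $\Phi_\ell(\tau)=F(2^{-j}\tau)$ with $F\in\mathcal V$. It suffices to arrange that

$$
\sum_\tau\gamma(\tau)F(2^{-j}\tau)=\sum_\tau b(\tau)F(2^{-j}\tau)\qquad(F\in\mathcal V), \tag{A.1}
$$

and then to take the even part of $\gamma$.

Put $E=\{D/2\le|x|\le3D\}$. We claim that an $F\in\mathcal V$ vanishing on $E\cap\frac12\mathbb Z$ vanishes on $[-2D,2D]$. On this interval, $F$ coincides with $F_0=\sum_{|k|<D/2}c_k\Phi(\cdot-k)$, which is zero for $|x|\ge3D/2$. Hence

$$
F_0(\tau/2)=\sum_{|k|<D/2}c_k\Phi_1(\tau-2k)=0\qquad\text{for all integers }|\tau|\ge D.
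$$

Suppose that a coefficient in this sum is nonzero, and choose one with $|k|$ maximal, say with $k\ge0$. Taking $\tau=2k+D$ gives $c_k\Phi_1(D)=0$. But $\Phi_1(D)$ is the product of the two extreme taps, which is nonzero. The claim follows.

The restrictions of $\mathcal V$ to $[-3D,3D]$ form a finite-dimensional space, with a basis $F_1,\ldots,F_d$. By the claim, there are bounded functions $\alpha_y$ such that

$$
F(x)=\sum_{y\in E\cap\frac12\mathbb Z}\alpha_y(x)F(y)\qquad(F\in\mathcal V,\ |x|\le2D).
$$

Setting $\gamma(2^jy)=\sum_\tau b(\tau)\alpha_y(2^{-j}\tau)$, and $\gamma=0$ elsewhere, solves (A.1) with $\|\gamma\|_\infty\le C\|b\|_1$. This settles any bounded range of $j$.

The claim also shows that the $F_i$ are linearly independent in $L^2(E)$. By density, there are continuous piecewise linear functions $\theta_i$, with dyadic knots and support in $E$, such that $\int\theta_iF_k=\delta_{ik}$. The matrix of Riemann sums $2^{-j}\sum_\tau(\theta_iF_k)(2^{-j}\tau)$ tends to the identity. Choose $j_0$ so that its inverse is bounded for $j\ge j_0$ and all knots lie in $2^{-j_0}\mathbb Z$. For $j\ge j_0$, equation (A.1) then has a solution $\gamma(\tau)=2^{-j}\sum_ix_i\theta_i(2^{-j}\tau)$ with $|x_i|\le C\|b\|_1$. $\square$

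PROOF OF PROPOSITION 1. Let $\chi$ equal one on $[-D/2,D/2]$, vanish outside $[-D,D]$, and be linear in between. Apply Lemma A.1 to $b(\tau)=\chi(2^{-j}\tau)$, and put $g_j=2^{-j}(b-\gamma)$. This sequence is $A$-local for a constant $A$, and equals $2^{-j}$ for $|\tau|<D2^{j-1}$. Consequently,

$$
\langle g_j,\Phi_\ell\rangle=2^{\ell-j}\quad(0\le\ell<j),\qquad\langle g_j,\Phi_\ell\rangle=0\quad(\ell\ge j).
$$

By (2.1), $g_j$ is a dual. Letting $\ell\to\infty$ also gives $\sum_\tau g_j(\tau)=0$.

Let $\nu=2^{(j-j_0)_+}$ and $u_0=\nu^{-1}1_{[0,\nu)}$. Since $g_j$ is linear between multiples of $\nu$,

$$
\hat g_j(\omega)=|\hat u_0(\omega)|^2P(e^{-i\nu\omega}),\qquad P(z)=\sum_k\nu g_j(k\nu)z^k.
$$

The degree and coefficients of $P$ are bounded independently of $j$. As $P(z)=P(1/z)$ and $P(1)=0$, we have $P(z)=(2-z-z^{-1})P_1(z)$, where $P_1$ also has bounded degree and coefficients. Now $\hat u=(1-e^{-i\nu\omega})\hat u_0$, so we may take $\hat\alpha(\omega)=P_1(e^{-i\nu\omega})$. $\square$

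PROOF OF PROPOSITION 3. All constants in this proof are independent of $j$ and of $s\in\mathcal S_r$, and "local" means $A$-local for such a constant $A$. Write $f=f_s$, so that $1/r\le f\le r$ a.e.

We have $0\le\langle\Psi_\ell,\Psi_m\rangle\le2^{\min(\ell,m)}$ and $|\langle g_\ell,g_m\rangle|\le C2^{-\max(\ell,m)}$. Schur's test therefore gives

$$
\Big\|\sum_\ell\alpha_\ell2^{-\ell/2}\Psi_\ell\Big\|_2\le C\|\alpha\|_2,\qquad\Big\|\sum_\ell\alpha_\ell2^{\ell/2}g_\ell\Big\|_2\le C\|\alpha\|_2. \tag{A.2}
$$

*Part* (i). Let $\Gamma$ be the Gram matrix of the functions $e_\ell=2^{-\ell/2}\hat\Psi_\ell/f$. Its entries are at most $r^22^{-|\ell-m|/2}$. The functions $2^{\ell/2}\hat g_\ell f$ are biorthogonal to the $e_\ell$, so (A.2) yields $\|\alpha\|_2\le Cr\|\sum\alpha_\ell e_\ell\|_2$. Thus the spectrum of $\Gamma$ lies in a compact subinterval of $(0,\infty)$ depending only on $r$ and $\psi$.

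Let $x$ be the $j$th column of $\Gamma^{-1}$, so that $\|\sum x_\ell e_\ell\|_2^2=x_j$. Every dual $g$ satisfies $\langle\hat gf,\sum x_\ell e_\ell\rangle=2^{-j/2}x_j$. By the Cauchy–Schwarz inequality, $V(g,s)$ is minimized by the dual $g^s$ defined by

$$
\hat g^sf=2^{-j/2}\sum_\ell x_\ell e_\ell.
$$

Hence $V_j(s)=2^{1-j}x_j$, which proves (i). Since $I_{\ell m}=2^{(\ell+m)/2}\Gamma_{\ell m}/2$, this is also the meaning of the formula $V_j(s)=(I^{-1})_{jj}$.

*Part* (ii). Fix $\epsilon>0$. As in Demko, Moss and Smith (1984), approximate $\Gamma^{-1}$ in norm by a fixed polynomial in $\Gamma$. By Schur's test, $\Gamma$ is uniformly approximated by its band truncations. It follows that, for some $d=d(r,\epsilon)$, the restriction $x'$ of $x$ to $|\ell-j|\le d$ satisfies $\|x-x'\|_2\le\epsilon$. Put $y_\ell=2^{(j-\ell)/2}x'_\ell/x_j$. Then

$$
\|f_y/f\|_2^2=2^jx_j^{-2}\Big\|\sum_\ell x'_\ell e_\ell\Big\|_2^2=\frac{2}{V_j(s)}\big(1+O_r(\epsilon)\big),
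$$

and (ii) follows for small $\epsilon$.

*Part* (iii). We first approximate $g^s$ by a local sequence. Let $b_0=\sum_\ell x'_\ell2^{-(j+\ell)/2}\Psi_\ell$. This sequence is local, and

$$
\|\hat g^s-\hat b_0f^{-2}\|_2=O_r(\epsilon)2^{-j/2},\qquad \hat b_0^2\le C_{r,d}2^{-j}\sum_{|\ell-j|\le d}\hat\Psi_\ell.
$$

For $d'>d$, let $f_1=1+\sum_{|m-j|\le d'}(s_m-2^{-m})\hat\Psi_m$. By (2.2), $f_1\in[1/r,r]$ and $|f-f_1|\le r\sum_{|m-j|>d'}2^{-m}\hat\Psi_m$. Hence

$$
2^j\|\hat b_0(f^{-2}-f_1^{-2})\|_2^2\le C_{r,d}\sum_{|\ell-j|\le d}\ \sum_{|m-j|>d'}2^{-m}\langle\Psi_\ell,\Psi_m\rangle .
$$

The terms $m>j+d'$ contribute at most $2^{d-d'}$ to the inner sum. If $i=j-d'-1\ge1$, then by (2.2) the other terms contribute

$$
\sum_\tau2^{-i}\Phi_i(\tau)\{1-\Psi(2^{-\ell}\tau)\}\le C\sup_{|z|\le D2^{d-d'}}|1-\Psi(z)|.
$$

Both bounds tend to zero as $d'\to\infty$. Take $d'$ large, and a polynomial $P$ sufficiently close to $z^{-2}$ on $[1/r,r]$. The even sequence $b$ with $\hat b=P(f_1)\hat b_0$ then satisfies $\|b-g^s\|_2=O_r(\epsilon)2^{-j/2}$. It is local, because convolutions of local sequences are local.

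Next we correct $b$ to an exact dual. Let $d''$ be large. If $j>d''$, set $b$ to zero on $|\tau|\le D2^{j-d''}$; otherwise leave it unchanged. Then subtract the sequence $\gamma$ of Lemma A.1 at scale $j+d''$, and call the result $b_1$. Each operation has $\ell^2$ norm at most $C2^{-(j+d'')/2}$, with $C$ independent of $d''$. We may therefore assume that $\|b_1-b\|_2\le\epsilon2^{-j/2}$.

The sequence $b_1$ is orthogonal to $\Psi_\ell$ for $\ell\le j-d''$, because their supports are disjoint. By the lemma, it is also orthogonal to $\Psi_\ell$ for $\ell>j+d''$. So

$$
g=b_1-\sum_{|\ell-j|\le d''}\langle b_1-g^s,\Psi_\ell\rangle\,g_\ell
$$

is a local dual. The two inequalities (A.2), the first in its adjoint form, give $\|g-b_1\|_2\le C\|b_1-g^s\|_2$ with $C=C(\psi)$. Thus $\|g-g^s\|_2=O_r(\epsilon)2^{-j/2}$.

Finally, $b$ is a polynomial in the bounded parameters $x'_\ell$ and $2^\ell s_\ell$, $|\ell-j|\le d'$, whose coefficients are local sequences. The possible sequences $b$ are therefore covered by a bounded number of $\ell^2$ balls of radius $\epsilon2^{-j/2}$. Keep one of the corresponding duals $g$ for each ball. Every $g^s$ lies within $O_r(\epsilon)2^{-j/2}$ of a retained dual, and (iii) follows for small $\epsilon$. $\square$

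## APPENDIX B: PROOFS

**B.1. Preliminary results.** Write $N=Th=2^jnh$. Let $\mathcal T(f)$ be the convolution operator on $\ell^2(\mathbb Z)$ with symbol $f$. Let $K=\operatorname{diag}(\kappa)$, with $\kappa$ finitely supported, and let $G$ be convolution by a sequence $g$ supported in $[-m,m]$. Summing squared entries gives

$$
\|K\mathcal T(f)\|_{\rm HS}=\|\kappa\|_2\|f\|_2,\qquad\|GK-KG\|_{\rm HS}^2\le2m\|g\|_2^2\|\kappa\|_\infty\sum_t|\kappa_{t+1}-\kappa_t|. \tag{B.1}
$$

We use two inequalities for a quadratic form $Z=\xi'R\xi$. Under Assumption 1, integrating the Hanson–Wright inequality [Rudelson and Vershynin (2013), Theorem 1.1] gives

$$
\|Z-\mathrm EZ\|_{L_q}\le CK_0^2\big(\sqrt q\,\|R\|_{\rm HS}+q\|R\|_{\rm op}\big),\qquad q\ge1. \tag{B.2}
$$

For standard Gaussian $\xi$, diagonalization and the sub-gamma tail bound [Boucheron, Lugosi and Massart (2013), Section 2.4] give

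$$
\Pr\big(|Z-\mathrm EZ|>\sqrt{2x\operatorname{Var}Z}+2x\|R\|_{\rm op}\big)\le2e^{-x},\qquad x>0. \tag{B.3}
$$

Both apply to our forms in infinitely many increments, by truncating (2.4) and passing to the limit.

**B.2. Proof of Proposition 2.** Put $\bar S_\ell=\sup_zS_\ell(z)$ and $\bar f=\sum_\ell\bar S_\ell\hat\Psi_\ell$. We first show that

$$
|\hat u|^2\bar f\le CM,\qquad|\hat v|^2\bar f\le CM,\qquad\int|\hat v|^2\bar f\le CM2^{-j}. \tag{B.4}
$$

In case (II), this follows from $\bar f\le M$. In case (I), we have $|\hat v|\le A|\hat u|$, so (B.4) follows from the first of the two bounds

$$
|\hat u|^2\bar f\le CM|\hat u_0|^2,\qquad\bar S_\ell\|u*\psi_\ell\|_2^2\le CM2^{-\ell}\quad(\ell>j), \tag{B.5}
$$

where $u_0=\nu^{-1}1_{[0,\nu)}$. Both are immediate under Assumption 2(a).

For a Daubechies wavelet, the Fourier transform of $\phi$ is $O((1+|\omega|)^{-1})$ and has no zero on $[-\pi,\pi]$ [Daubechies (1992), Chapter 6 and Section 7.1]. Since $\hat\Phi_\ell(\omega)=2^\ell|\hat\phi(2^\ell\omega)/\hat\phi(\omega)|^2$ and $\hat\Psi_\ell\le2\hat\Phi_{\ell-1}$, we get $\omega^2\hat\Psi_\ell(\omega)\le C2^{-\ell}$ on $[-\pi,\pi]$. Also $|\hat u|\le\nu|\omega||\hat u_0|$. Under Assumption 2(b), it follows that

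$$
\bar S_\ell|\hat u|^2\hat\Psi_\ell\le CM2^{j-\ell}|\hat u_0|^2\qquad(\ell>j).
$$

The scales $\ell\le j$ contribute at most $M$ to $\bar f$. Summing the last display gives the first bound in (B.5), and integrating it gives the second.

*Expectation.* Let $\pi_\ell(\tau)=(u*\psi_\ell)(\tau)(v*\psi_\ell)(\tau)$, whose sum is $\mu_\ell$. The difference in (3.1) equals

$$
\sum_\ell\sum_kS_\ell(k/T)\sum_\tau\pi_\ell(\tau)(\kappa_{k+\tau}-\kappa_k).
$$

Now $\sum_k|\kappa_{k+\tau}-\kappa_k|\le C\min(1,|\tau|/N)\le C(|\tau|/N)^{3/4}$. It suffices to prove that

$$
\sum_\ell\bar S_\ell\sum_\tau|\pi_\ell(\tau)|\,|\tau|^{3/4}\le CM2^{-j/4}.
$$

For $\ell>j$, in both cases, $\pi_\ell$ is supported in $|\tau|\le C2^\ell$ and $\bar S_\ell\|\pi_\ell\|_1\le CM2^{-\ell}$. These scales contribute at most $CM\sum_{\ell>j}2^{-\ell/4}$.

For $\ell\le j$ in case (I), the support lies in $|\tau|\le C2^j$, and $\sum_\ell\bar S_\ell\|\pi_\ell\|_1\le C\int|\hat u|^2\bar f\le CM2^{-j}$. For $\ell\le j$ in case (II), the support lies in $|\tau|\le D2^\ell$, and $\|\pi_\ell\|_1\le\|v\|_\infty\|\psi_\ell\|_1^2\le C2^{\ell-j}$. In either case these scales contribute at most $CM2^{-j/4}$. This proves (3.1).

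*Deviation.* Let $W_u$ be the matrix with entries $w_{\ell k}(u*\psi_\ell)(t-k)$, and define $W_v$ likewise. Then $Q=\xi'W_u'KW_v\xi$. We have $W_uW_u'\preceq\mathcal T(|\hat u|^2\bar f)$, and similarly for $v$. By (B.4),

$$
\|W_u'KW_v\|_{\rm op}\le\frac{CM}N,\qquad\|W_u'KW_v\|_{\rm HS}\le\|W_u\|_{\rm op}\|\kappa\|_2\Big(\int|\hat v|^2\bar f\Big)^{1/2}\le CM\sqrt{\frac{2^{-j}}N}.
$$

Now (B.2) gives (3.2). $\square$

**B.3. Proofs of Lemma 1 and Theorem 1.** Write $S=S_j(z_0)$. After the $i$th projection, the error is at most $B(h_i)+|\zeta_i|+\rho_i$. The projection of a point $y$ onto an interval $J$ lies between $y$ and the projection of $S$. Its distance from $S$ is therefore at most $\max\{|y-S|,\operatorname{dist}(S,J)\}$. For $k>i$, the distance from $S$ to the $k$th interval is at most $B(h_i)+(|\zeta_k|-\rho_k)_+$. This proves Lemma 1.

For Theorem 1, the final projection cannot increase the error, and leaves it at most $M2^{-j}$. This proves (4.1) for widths with $nh<p\lambda(h)$. For a retained width, take $q=p\lambda(h)$ in (3.3). Then $\|\zeta_h\|_{L_p}\le\|\zeta_h\|_{L_q}\le\rho_h/e$, and

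$$
\mathrm E(|\zeta_h|-\rho_h)_+^p\le\rho_h^{p-q}\,\mathrm E|\zeta_h|^q\le\rho_h^pe^{-q}\le(h\rho_h)^p.
$$

Because the widths decrease at least geometrically,

$$
\sum_hh\rho_h\le CM\sqrt{p2^{-j}/T}\sum_h\sqrt{h\lambda(h)}\le CM\sqrt{p2^{-j}/T}.
$$

Taking $L_p$ norms in Lemma 1 completes the proof. $\square$

**B.4. Proof of Theorem 2.** Put $s=S(z_0)$ and $c=\sum_\ell s_\ell\Psi_\ell$. For $g\in\mathcal G_{j,r}$, define

$$
\sigma^2=V(g,s)=2\|g*c\|_2^2,\qquad\sigma_0^2=2\sum_{|\tau|\le A_r'2^j}(g*c)(\tau)^2.
$$

By (2.2), $\|\sum_{\ell>j+d}s_\ell\Psi_\ell\|_2\le M2^{-(j+d)/2}$. The rest of $c$ is supported in $|\tau|\le D2^{j+d}$, and $\|g\|_1\le3A_r^2$. We can thus fix $A_r'=A_r+D2^d$, with $d=d(r)$ so large that

$$
0\le\sigma-\sigma_0\le2^{-j/2}/r\qquad\text{whenever }M\le r. \tag{B.6}
$$

We omit the indices $h,g$, and write $\lambda=\lambda(h)$, $q=2p\lambda$ and $\zeta=Q(0)-\sum_t\kappa_tS_j(t/T)$.

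LEMMA B.1. *Let Assumption 3 and (4.2) hold. There is a constant $C=C(r,M)$, depending also on $\psi,p,\Lambda$, such that $\sigma\le C2^{-j/2}$ and, with $\eta=C2^{-j/2}\varpi(h)^{1/2}$,*

(a) $\|\zeta\|_{L_m}\le C\sqrt{m2^{-j}/N}$ *for* $1\le m\le q$;

(b) $\|\tilde\sigma-\sigma_0\|_{L_q}\le\eta$;

(c) $\Pr\{|\zeta|>(\sigma+\eta)\|\kappa\|_2\sqrt{2x}\}\le2e^{-x}$ *for* $1\le x\le q$.

PROOF. Write $\varpi=\varpi(h)$. By (4.2), $1/(nh)\le q/(nh)\le2p\varpi^2$. The bound on $\sigma$ follows from $f_s\le M$, and (a) follows from (3.2) and the first part of (3.3).

For (b), apply case (II) of Proposition 2 to $v=g(\cdot+\tau)$. With $c_t=\sum_\ell S_\ell(t/T)\Psi_\ell$, this gives

$$
\Big\|Q(\tau)-\sum_t\kappa_t'(g*c_t)(\tau)\Big\|_{L_q}\le C2^{-j}\varpi .
$$

There are at most $C2^j$ lags. By Minkowski's inequality in $L_{q/2}$, the Euclidean norm of the vector of these errors has $L_q$ norm at most $C2^{-j/2}\varpi$. On the support of $\kappa$, Assumption 3 and (2.2) give $\|\hat c_t-\hat c\|_\infty\le2M\varpi$. Together with $\|\kappa-\kappa'\|_1\le C/(nh)$, this yields

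$$
\Big\|\sum_t\kappa'_t\,g*c_t-g*c\Big\|_2\le C2^{-j/2}\varpi,
$$

and (b) follows.

For (c), write $Q(0)=X'UX$, where $U=(KG+GK)/2$, $K=\operatorname{diag}(\kappa')$ and $G$ is convolution by $g$. The matrix $U$ involves only coordinates with $|t-z_0T|\le CN$. If $2^\ell\le N$ and $\psi_\ell(\cdot-k)$ meets these coordinates, then $S_\ell(k/T)\le s_\ell+C2^{-\ell}\varpi$. On these coordinates, the covariance $\Sigma$ of $X$ therefore satisfies $\Sigma\preceq\mathcal T(f^+)$, where

$$
f^+=f_s+C\varpi+M\sum_{2^\ell>N}2^{-\ell}\hat\Psi_\ell.
$$

The last term is at most $M$ and has integral at most $2M/N$. Thus $\sqrt2\|\hat gf^+\|_2\le\sigma+C2^{-j/2}\varpi$.

The quantity $\operatorname{tr}(U\Sigma U\Sigma)$ is nondecreasing in $\Sigma\succeq0$ and is at most $\|U\Sigma\|_{\rm HS}^2$. Writing $U=KG+(GK-KG)/2$ and using (B.1), we obtain

$$
\sqrt{\operatorname{Var}Q(0)}\le\sqrt2\,\|U\mathcal T(f^+)\|_{\rm HS}\le\sqrt2\,\|\kappa\|_2\|\hat gf^+\|_2+C/N\le(\sigma+C2^{-j/2}\varpi)\|\kappa\|_2.
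$$

In (B.3), the operator norm term is at most $Cx/N\le C\sqrt x\,2^{-j/2}\varpi\|\kappa\|_2$. By (3.3), $|\mathrm E\zeta|\le C2^{-j/2}\varpi^{1/2}\|\kappa\|_2$. These three bounds give (c). $\square$

We now choose $r(h)$. Let $C_r\ge\max\{A_r,C(r,r)\}$ be nondecreasing in $r$. Let $r(h)$ be the largest integer $r$ such that

$$
C_r\le\lambda(h)^{1/4},\qquad3rC_r\varpi(h)^{1/2}\le1,
$$

or one if there is no such integer. Then $r(h)\to\infty$ as $h\to0$. Call $h$ *small* if $r(h)\ge\max(M,2)$. From now on, $C$ depends only on $\psi,p,\Lambda,\varpi,M$.

The widths that are not small are bounded away from zero. They account for at most $C$ pairs $(h,g)$, and for each of these Lemma B.1 gives

$$
\|\zeta\|_{L_p}+\|\rho\|_{L_p}\le C\sqrt{2^{-j}/T}. \tag{B.7}
$$

Let $h$ be small, and put $\delta=2^{-j/2}/r$. Lemma B.1 holds with the constant $C_r$, so that $\eta\le\delta/3$ and $\sigma\lambda^{-1/2}\le\delta$. Take $x=p(\lambda+\sqrt\lambda)/2$. Then

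$$
(\sigma+\eta)\sqrt{2x}\le(\sigma+\delta)\sqrt{p\lambda}.
$$

By (b), (B.6) and Markov's inequality, $\tilde\sigma\ge\sigma-2\delta$ outside an event of probability at most $e^{-q}$. With (c), this shows that $\Pr(|\zeta|>\rho)\le3e^{-x}$. Since $e^{-x}\le h^{p/2}e^{-p\sqrt\lambda/2}$ and $x\le q$, Hölder's inequality and (a) give

$$
\|(|\zeta|-\rho)_+\|_{L_p}\le\|\zeta\|_{L_q}(3e^{-x})^{1/p-1/q}\le C\lambda^{3/4}e^{-\sqrt\lambda/2}\sqrt{2^{-j}/T}.
$$

There are at most $\lambda^{1/4}$ duals for this width, and $\lambda e^{-\sqrt\lambda/2}$ is summable over $\lambda=1+\sqrt i$. Together with (B.7), this bounds the $L_p$ norm of the last term in Lemma 1 by $C\sqrt{2^{-j}/T}$.

For small $h$, we have $s\le s^M\in\mathcal S_r$. Proposition 3(iii) provides $g\in\mathcal G_{j,r}$ with $\sigma\le V_j(s^M)^{1/2}+\delta$. For this $g$,

$$
\|\rho\|_{L_p}\le\big(V_j(s^M)^{1/2}+5\delta\big)\|\kappa\|_2\sqrt{p\lambda},\qquad\|\zeta\|_{L_p}\le C\lambda^{1/4}2^{-j/2}\|\kappa\|_2.
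$$

Insert these bounds in Lemma 1, or (B.7) if $h$ is not small. Since $V_j(s^M)\ge2^{-j}/C$, the theorem follows with $\varepsilon(h)=C\{r(h)^{-1}+\lambda(h)^{-1/4}\}$. $\square$

**B.5. Proof of Theorem 3.** Fix an integer $r\ge M$ with $\eta(1+1/r)\le1$, and take $y$ from Proposition 3(ii). We have $2^ja_T=O(\sqrt{\lambda/(nh)})\to0$, so (4.3) is nonnegative for large $T$.

On $\ell^2(\mathbb Z)$, the two covariance operators are $\mathcal T=\mathcal T(f_s)$ and $\mathcal T+\Delta$, where

$$
\Delta=\eta a_T\sum_\ell y_\ell G_\ell KG_\ell'=\eta a_T\Big\{K\mathcal T(f_y)+\sum_\ell y_\ell(G_\ell K-KG_\ell)G_\ell'\Big\}.
$$

Here $G_\ell$ is convolution by $\psi_\ell$, and $K$ is diagonal with entries $\varphi((k/T-z_0)/h)$. The first expression gives $\pm\Delta\preceq C2^ja_T\mathcal T$. By (B.1) and $\|G_\ell\|_{\rm op}\le2^{\ell/2}$, the sum in the second has Hilbert–Schmidt norm $O(2^j)=o(\sqrt{2^jN})$. Also $\|K\|^2_{\rm HS}=N\int\varphi^2+O(1)$. Hence $R=\mathcal T^{-1/2}\Delta\mathcal T^{-1/2}$ satisfies $\|R\|_{\rm op}\to0$ and

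$$
\|R\|_{\rm HS}^2\le\|\Delta\mathcal T^{-1}\|_{\rm HS}^2\le(1+o(1))\,\eta^2a_T^2\,\frac{2(1+1/r)}{V_j(s)}\,N\!\int\varphi^2\le(2\eta p+o(1))\lambda .
$$

Let $\Pi$ be the restriction to the observed coordinates, and put $\Sigma_0=\Pi\mathcal T\Pi'$. The matrix $\Sigma_0^{-1/2}\Pi\Delta\Pi'\Sigma_0^{-1/2}$ equals $JRJ'$, where $J=\Sigma_0^{-1/2}\Pi\mathcal T^{1/2}$ has orthonormal rows. Its eigenvalues $\theta_i$ thus satisfy $\max|\theta_i|\to0$ and $\sum\theta_i^2\le(2\eta p+o(1))\lambda$.

Let $P_0$ and $P_1$ be the laws of the sample under $s$ and (4.3). Under $P_1$, the variable $\log(dP_1/dP_0)$ is distributed as

$$
\frac12\sum_i\{\theta_iZ_i^2-\log(1+\theta_i)\},
$$

with independent standard Gaussian $Z_i$. Its mean is at most $(\eta p/2+o(1))\lambda$ and its variance is $O(\lambda)$. Fix $\eta'\in(\eta,1)$. Since $\lambda\to\infty$, Chebyshev's inequality shows that every event $\mathcal E$ satisfies

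$$
P_1(\mathcal E)\le e^{\eta'p\lambda/2}P_0(\mathcal E)+o(1).
$$

Take $\mathcal E=\{|\check S-s_j|>\epsilon a_T\}$, with $\epsilon>0$ fixed. Since $a_T\ge c\sqrt{2^{-j}/(Th)}$, the hypothesis gives $P_0(\mathcal E)\le h^{p/2-o(1)}$. Therefore $P_1(\mathcal E)\to0$. Under $P_1$ the target is $s_j+\eta a_T$, so the risk is at least $(\eta-\epsilon-o(1))a_T$. Let $\epsilon\to0$. $\square$

**B.6. Proof of Corollary 1.** Integrals here are over $\mathbb R$. The functional $P\mapsto\int(|P|-|x|^\beta)_+^2$ is finite, convex, differentiable and coercive on the polynomials of degree less than $\beta$. Thus $\varphi=\varphi_\beta$ exists, and it has compact support and bounded variation. For $\beta\le2$, symmetry and convexity allow the choice $P=1$.

The first order conditions are $\int x^i\varphi=0$ for integers $1\le i<\beta$. Since $\varphi P=\varphi^2+|x|^\beta|\varphi|$, they imply

$$
\int\varphi=\int\varphi^2+\int|x|^\beta|\varphi|. \tag{B.8}
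$$

Define $h_*$ by $2^{-j}Lh_*^\beta=a_T(S)$. Uniformly over the class, $\lambda(h_*)\sim(\log n)/(2\beta+1)$, and hence

$$
a_T(S)^2\sim\frac{p\,V_j(S(z_0))\,\lambda(h_*)}{Th_*\int\varphi^2}. \tag{B.9}
$$

*Upper bound.* Let $\varphi$ be supported in $[-m,m]$. Take $\kappa_t^h$ proportional to $\varphi(m(t/T-z_0)/h)$ when $[z_0-h,z_0+h]\subset(0,1)$, and use uniform weights for larger $h$. For large $n$, these are windows with a fixed $\Lambda$. Theorem 2 with $h=1$ gives the assertion for constant spectra.

Consecutive widths have ratio tending to one, so there is an $h\in\mathcal H$ with $h\sim mh_*$. The polynomial in the definition of $\mathcal C(\beta,L)$ has bounded coefficients, because $2^jS_j\le M$. By the moment conditions and Riemann approximation, its nonconstant terms contribute $O(2^{-j}/T)$ to $B(h)$. Therefore

$$
B(h)\le(1+o(1))\,a_T(S)\int|x|^\beta|\varphi|\Big/\!\int\varphi.
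$$

By (B.9), the second term in Theorem 2 is $(1+o(1))a_T(S)\int\varphi^2/\int\varphi$. By (B.8), the sum is at most $(1+o(1))a_T(S)$.

To treat all $\beta\in[\beta_0,2]$ at once, use the kernel $\varphi_{\beta(h)}$ at width $h$, with $m=1$. Here $\beta(h)$ is the point of $[\beta_0,2]$ nearest to the solution $b$ of $nh^{2b+1}=1$. For fixed $\epsilon>0$, we have $\beta(h)\to\beta$ uniformly on $\epsilon h_*\le h\le2h_*$, so the preceding computation applies to these widths. The kernels are even and nonnegative, so smaller widths have bias at most $(\epsilon^\beta+o(1))a_T(S)$. Let $\epsilon\to0$.

*Lower bound.* Apply Theorem 3 at the given $s\in\mathcal S_{M/2}$, with $\varphi=\varphi_\beta$ and $h=h_*$ computed at $s$. Its hypothesis holds because $\lambda(h_*)\asymp\log n$. By (B.9), the amplitude $\eta a_T$ is eventually at most $2^{-j}Lh_*^\beta$. Since $|\varphi-P|\le|x|^\beta$, the spectra (4.3) satisfy the Hölder condition.

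With $\alpha=\min(\beta,1)/2$, they also satisfy

$$
2^\ell|S_\ell(z)-S_\ell(z_0)|\le Ch_*^{\beta-\alpha}\min(1,|z-z_0|^\alpha),\qquad 2^\ell|S_\ell(z)-s_\ell|\le Ch_*^\beta.
$$

Hence they belong to $\mathcal C(\beta,L)$ for large $T$, and $V_j(S(z_0))/V_j(s)\to1$. The lower limit is thus at least $\eta$, for every $\eta<1$. $\square$

## REFERENCES

ALQUIER, P. (2008). Density estimation with quadratic loss: A confidence intervals method. *ESAIM Probab. Stat.* **12** 438–463.

BOUCHERON, S., LUGOSI, G. and MASSART, P. (2013). *Concentration Inequalities.* Oxford Univ. Press.

BROWN, L. D. and LOW, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* **24** 2524–2535.

CARDINALI, A. and NASON, G. P. (2017). Locally stationary wavelet packet processes: Basis selection and model fitting. *J. Time Ser. Anal.* **38** 151–174.

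DAHLHAUS, R. (1997). Fitting time series models to nonstationary processes. *Ann. Statist.* **25** 1–37.

DAHLHAUS, R. and RICHTER, S. (2019). Adaptation for nonparametric estimators of locally stationary processes. arXiv:1902.10381.

DAUBECHIES, I. (1992). *Ten Lectures on Wavelets.* SIAM, Philadelphia.

DEMKO, S., MOSS, W. F. and SMITH, P. W. (1984). Decay rates for inverses of band matrices. *Math. Comp.* **43** 491–499.

FRYZLEWICZ, P. and NASON, G. P. (2006). Haar–Fisz estimation of evolutionary wavelet spectra. *J. Roy. Statist. Soc. Ser. B* **68** 611–634.

FRYZLEWICZ, P., VAN BELLEGEM, S. and VON SACHS, R. (2003). Forecasting non-stationary time series by wavelet process modelling. *Ann. Inst. Statist. Math.* **55** 737–764.

GOLDENSHLUGER, A. and NEMIROVSKI, A. (1997). On spatially adaptive estimation of nonparametric regression. *Math. Methods Statist.* **6** 135–170.

KLEMELÄ, J. and TSYBAKOV, A. B. (2001). Sharp adaptive estimation of linear functionals. *Ann. Statist.* **29** 1567–1600.

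LEPSKI, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* **35** 454–466.

LEPSKI, O. V. and SPOKOINY, V. G. (1997). Optimal pointwise adaptive methods in nonparametric estimation. *Ann. Statist.* **25** 2512–2546.

NASON, G. P., VON SACHS, R. and KROISANDT, G. (2000). Wavelet processes and adaptive estimation of the evolutionary wavelet spectrum. *J. Roy. Statist. Soc. Ser. B* **62** 271–292.

POLITIS, D. N. and ROMANO, J. P. (1995). Bias-corrected nonparametric spectral estimation. *J. Time Ser. Anal.* **16** 67–103.

RUDELSON, M. and VERSHYNIN, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* **18** no. 82.

SACKS, J. and YLVISAKER, D. (1978). Linear estimation for approximately linear models. *Ann. Statist.* **6** 1122–1137.

VAN BELLEGEM, S. and VON SACHS, R. (2008). Locally adaptive estimation of evolutionary wavelet spectra. *Ann. Statist.* **36** 1879–1924. arXiv:0808.1452.

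VAN DELFT, A. and EICHLER, M. (2019). Data-adaptive estimation of time-varying spectral densities. *J. Comput. Graph. Statist.* **28** 244–255.
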